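\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\ini{\operatorname{in}}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title[Lefschetz property of general complete intersections]
{On the strong Lefschetz property of general complete intersections in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small\noindent
{\it Key words\/}: complete intersections; strong Lefschetz property; Fr\"oberg's conjecture; Toeplitz determinants.

\smallskip\noindent
{\it 2020 Mathematics Subject Classification\/}: 13E10 (13C40, 13D40, 13P10)
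\par}

\begin{abstract}
By a theorem of Stanley, a general Artinian complete intersection over a field of characteristic zero has the strong Lefschetz property. Hence Fr\"oberg's conjecture holds in characteristic zero for $n+1$ forms in $n$ variables. Stanley's argument uses monomial complete intersections, which usually lose the Lefschetz property in small characteristic.

We prove both statements in every characteristic, for all $n$ and all degrees. We give explicit equations of a complete intersection with a strong Lefschetz element over any field whose cardinality is at least the socle degree. We also obtain the strong Lefschetz property for the Jacobian ring of a general form of degree $d$ in characteristic $p>d$, in any number of variables.
\end{abstract}

{\small\tableofcontents\par}

\section{Introduction}

A finite-dimensional graded algebra has the strong Lefschetz property if all powers of some linear form act on it with maximal rank in each degree. The property is modeled on the hard Lefschetz theorem, and it is used in commutative algebra, in combinatorics, and in the analysis of Gr\"obner basis algorithms, see \cite{S,W,FM}.

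In characteristic zero the algebra $K[x_1,\dots,x_n]/(x_1^{d_1},\dots,x_n^{d_n})$ has this property \cite{S,W}, and so does the quotient by $n$ general forms. This implies the case of $n+1$ forms in Fr\"oberg's conjecture \cite{F} on the Hilbert series of ideals of general forms, see \cite{I}.

In characteristic $p$ the monomial algebra keeps the property if $p$ exceeds its socle degree, but only rarely otherwise, see \cite{C1,LN}. The problem is to decide whether \emph{general} complete intersections have the strong Lefschetz property for all $p$, and whether Fr\"oberg's conjecture for $n+1$ forms holds for all $p$.

For $p=2$ the answer is positive. It is proved in \cite{AOPP}, where it is described as folklore, by the anisotropy method of \cite{PP}. For odd $p$ that method gives a weaker condition, which does not imply the Lefschetz property, see \cite[Section 1.2]{AKOPP}. A Lefschetz theorem for face rings of spheres, which would cover products of linear forms, was announced in the preprint \cite{Ad}; we do not use it. Fr\"oberg's conjecture is known for $n\leq 3$, see \cite{F,An}. On two variables see also \cite{C2}.

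\smallskip

We solve the problem for all $p$, all $n$, and all degrees. Our complete intersections are chains of binary forms,
\[
x_1^{d_1},\quad f_2(x_1,x_2),\quad f_3(x_2,x_3),\quad\dots,\quad f_n(x_{n-1},x_n),
\]
and the Lefschetz element is $x_n$. We reduce the Lefschetz property of a chain to the nonvanishing of certain Toeplitz determinants. As polynomials in the roots of $f_j$, these determinants have leading coefficient $\pm1$, so they survive reduction modulo every prime. If the roots form a geometric progression, the determinants factorize, and we get examples over finite fields.

Induction over simple extensions was used in characteristic zero in \cite{HW,HP}, and the link between the Lefschetz theorem on a projective bundle and its Chern classes goes back to \cite{BG}. The Toeplitz determinants of binomial coefficients, which govern the monomial case, appear in \cite{LZ}.

We make no claim about Fr\"oberg's conjecture for $n+2$ or more forms, or about examples over finite fields smaller than the socle degree.

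\smallskip

Section \ref{sec 2} contains definitions and known results. Our main result, Theorem \ref{thm main}, is stated in Section \ref{sec 3}; its proof occupies Section \ref{sec 4}. In Section \ref{sec 5} we apply it to Fr\"oberg's conjecture, initial ideals, and Jacobian rings.

\section{Strong Lefschetz property}
\label{sec 2}

\subsection{Complete intersections}

Let $K$ be a field and $S=K[x_1,\dots,x_n]$, $\deg x_j=1$. Fix positive integers $d_1,\dots,d_n$ and denote
\begin{equation}
\label{s}
s=\sum_{j=1}^n(d_j-1).
\end{equation}
Let $F_1,\dots,F_n\in S$ be forms of degrees $d_1,\dots,d_n$. If the algebra $A=S/(F_1,\dots,F_n)$ is finite-dimensional, we call it a complete intersection. In that case the forms are a regular sequence, and the numbers $h_e=\dim A_e$ are given by
\begin{equation}
\label{hilb}
\sum_e h_e\tau^e=\prod_{j=1}^n\frac{1-\tau^{d_j}}{1-\tau}\,.
\end{equation}
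In particular, $h_e=h_{s-e}$, and $s$ is the socle degree of $A$.

A linear form $\ell$ is a strong Lefschetz element of $A$ if each map $\ell^a:A_e\to A_{e+a}$ is injective or surjective. The algebra has the strong Lefschetz property if such a form exists.

\subsection{Lefschetz modules}

Let $M=\bigoplus_{e=0}^sM_e$ be a finite-dimensional graded $K[u]$-module, $\deg u=1$. We say that $M$ is a \emph{Lefschetz module of width $s$} if the maps
\begin{equation}
\label{lef}
u^{s-2e}:M_e\to M_{s-e},\qquad 0\leq e\leq s/2,
\end{equation}
are bijective.

For $e\leq e'$, the \emph{string} $[e,e']$ is the module $K[u]/(u^{e'-e+1})$ with generator placed in degree $e$. Every finite-dimensional graded $K[u]$-module is a direct sum of strings.

\begin{lem}
\label{lem str}
Fix a decomposition of $M$ into strings. Then $M$ is a Lefschetz module of width $s$ if and only if all the strings have the form $[e,s-e]$. In that case the map $u^a:M_k\to M_{k+a}$ is injective for $2k+a\leq s$ and surjective for $2k+a\geq s$.
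\end{lem}

\begin{proof}
The maps \eqref{lef} respect the decomposition. They are bijective on a string exactly when its set of degrees is symmetric about $s/2$.

Consider a string $[e,s-e]$. If it contains the degree $k$ and $2k+a\leq s$, then $k+a\leq s-k\leq s-e$. If it contains the degree $k+a$ and $2k+a\geq s$, then $k\geq s-(k+a)\geq e$. This gives the second statement.
\end{proof}

Since $h_e=h_{s-e}$, the lemma shows that $\ell$ is a strong Lefschetz element of a complete intersection $A$ if and only if $A$ is a Lefschetz $K[\ell]$-module of width $s$.

\subsection{General forms}

Let $X$ be the affine space of tuples $(F_1,\dots,F_n)$ of forms of degrees $d_1,\dots,d_n$. Over an infinite field, a statement holds for \emph{general} forms if it holds on a nonempty Zariski open set of tuples.

Let $U\subset X$ consist of the tuples for which $A$ is a complete intersection with strong Lefschetz element $x_n$.

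\begin{lem}
\label{lem open}
The set $U$ is Zariski open.
\end{lem}

\begin{proof}
Let $I=(F_1,\dots,F_n)$. By \eqref{hilb} and Lemma \ref{lem str}, the tuple lies in $U$ if and only if
\[
I_{s+1}=S_{s+1}\qquad\text{and}\qquad \big(I+(x_n^{s-2e})\big)_{s-e}=S_{s-e}\quad\text{for }\ 0\leq e\leq s/2.
\]
Each of these conditions says that a matrix depending polynomially on the tuple defines a surjective map.
\end{proof}

\subsection{Known cases}

The next two theorems are not needed for our proofs.

\begin{thm}[\cite{S,W}]
If $\operatorname{char}K=0$, then $x_1+\dots+x_n$ is a strong Lefschetz element of $S/(x_1^{d_1},\dots,x_n^{d_n})$.
\end{thm}

\begin{thm}[{\cite[Corollary 4.7]{AOPP}}]
In characteristic $2$, the complete intersection defined by forms with independent indeterminate coefficients has the strong Lefschetz property.
\end{thm}

\begin{example}
Let $\operatorname{char}K=p$ and $\max_j d_j\leq p^k\leq s$ for some $k$. In $S/(x_1^{d_1},\dots,x_n^{d_n})$ every linear form satisfies $\ell^{p^k}=0$, while $h_{p^k}\ne0$. So the monomial algebra has no strong Lefschetz element.
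\end{example}

\section{Chains of binary forms}
\label{sec 3}

\subsection{Admissible forms}

Consider a binary form of degree $d\geq1$, monic in $v$,
\begin{equation}
\label{f}
f(u,v)=\sum_{m=0}^dc_m\,u^mv^{d-m},\qquad c_0=1.
\end{equation}
Set $c_m=0$ for $m<0$ and $m>d$. Define the Toeplitz determinants
\begin{equation}
\label{T}
T_{m,r}(f)=\det\,(c_{m+i-j})_{i,j=1,\dots,r}\,.
\end{equation}
We call $f$ \emph{$s$-admissible} if
\begin{equation}
\label{adm}
T_{m,r}(f)\ne0\qquad\text{for}\quad 1\leq m\leq d,\quad 1\leq r\leq s-d+1.
\end{equation}
An $s$-admissible form is $s'$-admissible for every $s'\leq s$.

\subsection{Main theorem}

\begin{thm}
\label{thm main}
Let $K$ be a field of any characteristic. Let $d_1,\dots,d_n$ be positive integers, and let $s$ be given by \eqref{s}.
\begin{enumerate}
\item[(i)] Let $f_2,\dots,f_n\in K[u,v]$ be $s$-admissible forms of degrees $d_2,\dots,d_n$. Then
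\[
A=S\big/\big(x_1^{d_1},\,f_2(x_1,x_2),\,\dots,\,f_n(x_{n-1},x_n)\big)
\]
is a complete intersection, and $x_n$ is a strong Lefschetz element of $A$.
\item[(ii)] If $K$ has at least $s$ elements, then $K[u,v]$ contains an $s$-admissible form of every positive degree.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec proof}. By Lemma \ref{lem open} we obtain the following corollary.

\begin{cor}
\label{cor gen}
Over any infinite field, $n$ general forms of arbitrary positive degrees in $n$ variables define a complete intersection with the strong Lefschetz property.
\qed
\end{cor}

\section{Toeplitz determinants and strings}
\label{sec 4}

\subsection{Leading term of $T_{m,r}$}

Let $z=(z_1,\dots,z_d)$ be variables and
\begin{equation}
\label{fz}
f(u,v)=\prod_{k=1}^d(v+z_ku).
\end{equation}
Then $c_m$ is the $m$th elementary symmetric function of $z$, and \eqref{T} is a polynomial $T_{m,r}(z)\in\Z[z]$,
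\begin{equation}
\label{sum}
T_{m,r}(z)=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\prod_{i=1}^rc_{m+i-\sigma(i)}(z).
\end{equation}
Equivalently, $T_{m,r}(z)$ is the coefficient of $\prod_{i=1}^rt_i^{d-m+r-i}$ in the master polynomial
\[
\prod_{1\leq i<j\leq r}(t_i-t_j)\,\prod_{i=1}^r\prod_{k=1}^d(t_i+z_k),
\]
and the summands of \eqref{sum} come from the monomials of the Vandermonde factor.

Order monomials in $z$ lexicographically, with $z_1>\dots>z_d$. The next lemma is a classical property of Schur polynomials. We prove it by isolating one summand, as is done in \cite[Lemma 4.3]{V} for master polynomials with other exponents.

\begin{lem}
\label{lem lead}
For $1\leq m\leq d$ and $r\geq 1$, the leading term of $T_{m,r}(z)$ is $(z_1\cdots z_m)^r$. Hence $T_{m,r}(z)$ is a nonzero polynomial over every field.
\end{lem}

\begin{proof}
For $0\leq k\leq d$ the leading term of $c_k$ is $z_1\cdots z_k$. So the summand of the identity permutation has the leading term $(z_1\cdots z_m)^r$.

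Let $\sigma$ be another permutation with a nonzero summand. Denote $m_i=m+i-\sigma(i)$ and $\mu=\min_im_i\geq0$. Since $\sigma(i)>i$ for some $i$, we have $\mu<m$. In the leading monomial of this summand, the exponent of $z_k$ is the number of indices $i$ with $m_i\geq k$. It equals $r$ for $k\leq\mu$ and is less than $r$ for $k=\mu+1\leq m$. Hence this monomial is smaller than $(z_1\cdots z_m)^r$.
\end{proof}

\subsection{Geometric progressions}

By the dual Jacobi--Trudi identity \cite[I.(3.5)]{M}, $T_{m,r}(z)$ is the Schur polynomial of the rectangle with $m$ rows and $r$ columns. The hook-content formula \cite[I.3, Example 1]{M} gives the following identity in $\Z[q]$:
\begin{equation}
\label{hook}
T_{m,r}(1,q,\dots,q^{d-1})\prod_{i=1}^m\prod_{j=1}^r(1-q^{i+j-1})
=q^{r\binom m2}\prod_{i=1}^m\prod_{j=1}^r(1-q^{d+j-i}).
\end{equation}

\begin{lem}
\label{lem geom}
Let $\alpha,\beta$ be nonzero elements of a field, such that $(\alpha/\beta)^k\ne1$ for $1\leq k\leq s$. Then the form
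\begin{equation}
\label{expl}
f(u,v)=\prod_{k=0}^{d-1}\big(v+\alpha^k\beta^{d-1-k}u\big)
\end{equation}
is $s$-admissible.
\end{lem}

\begin{proof}
Let $q=\alpha/\beta$. By homogeneity,
\[
T_{m,r}(f)=\beta^{(d-1)mr}\,T_{m,r}(1,q,\dots,q^{d-1}).
\]
For $m,r$ as in \eqref{adm}, the exponents $d+j-i$ in \eqref{hook} lie between $d+1-m\geq1$ and $d+r-1\leq s$. So the right-hand side of \eqref{hook} is nonzero, and $T_{m,r}(f)\ne0$.
\end{proof}

\subsection{Extension of one string}

\begin{lem}
\label{lem two}
Let $b,d\geq1$ and $w=b+d-2$. Let $f$ be a $w$-admissible form of degree $d$. Then $C=K[u,v]/(u^b,f)$ is a Lefschetz $K[v]$-module of width $w$.
\end{lem}

\begin{proof}
Since $f$ is monic in $v$, the monomials $u^iv^j$ with $i<b$, $j<d$ are a basis of $C$. Hence $C$ lies in degrees $0,\dots,w$, and $\dim C_e=\dim C_{w-e}$. Fix $e$ with $0\leq e<w/2$ and denote
\[
a=w-2e,\qquad N=w-e=e+a.
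\]
It is enough to show that $v^a:C_e\to C_N$ is surjective. The cokernel of this map is
\[
E_N/fE_{N-d}\,,\qquad\text{where}\quad E=K[u,v]/(u^b,v^a).
\]

A monomial $u^kv^{N-k}$, $0\leq k\leq N$, is nonzero in $E$ if and only if $e+1\leq k\leq b-1$. Denote
\[
r=\min(b-1-e,\,a).
\]
If $r\leq0$, then $E_N=0$ and we are done. Otherwise $E_N$ has the basis
\[
P_i=u^{e+i}\,v^{N-e-i},\qquad i=1,\dots,r.
\]

Denote $m=\min(e+1,d)$, and consider the expressions of degree $N-d$,
\[
Q_j=u^{e-m+j}\,v^{N-d-(e-m+j)},\qquad j=1,\dots,r.
\]
We check that their exponents are nonnegative. For $u$ this follows from $m\leq e+1$. For $v$ we need $e-m+r\leq N-d$. If $m=e+1$, then
\[
e-m+r=r-1\leq b-2-e=N-d.
\]
If $m=d$, then $e-m+r\leq e-d+a=N-d$.

By \eqref{f}, in $E_N$ we have
\[
fQ_j=\sum_{i=1}^rc_{m+i-j}\,P_i\,.
\]
The determinant of this system is $T_{m,r}(f)$. Here $1\leq m\leq d$ and $1\leq r\leq b-1=w-d+1$, so the determinant is nonzero. Hence $fE_{N-d}=E_N$.
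\end{proof}

\subsection{Extension of a Lefschetz module}

For a graded $K[u]$-module $M$ and a form \eqref{f}, denote
\[
M_f=M\otimes_{K[u]}K[u,v]/(f).
\]

\begin{prop}
\label{prop ext}
Let $M$ be a Lefschetz $K[u]$-module of width $s'$. Let $f$ be an $(s'+d-1)$-admissible form of degree $d$. Then $M_f$ is a Lefschetz $K[v]$-module of width $s'+d-1$.
\end{prop}

\begin{proof}
The operation $M\mapsto M_f$ preserves direct sums. By Lemma \ref{lem str} we may assume that $M$ is a string $[e,s'-e]$ with $e\geq0$. Then $M_f$ is the module $C$ of Lemma \ref{lem two} for $b=s'-2e+1$, with all degrees raised by $e$. We have
\[
w=s'-2e+d-1\leq s'+d-1,
\]
so $f$ is $w$-admissible. Hence $C$ is a direct sum of $v$-strings $[k,w-k]$, and $M_f$ is a direct sum of $v$-strings $[e+k,e+w-k]$. The two ends of each of these strings add up to $w+2e=s'+d-1$. Lemma \ref{lem str} completes the proof.
\end{proof}

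\subsection{Proof of Theorem \ref{thm main}}
\label{sec proof}

For $j=1,\dots,n$ denote $s_j=\sum_{i\leq j}(d_i-1)$ and
\[
A^{(j)}=K[x_1,\dots,x_j]\big/\big(x_1^{d_1},f_2(x_1,x_2),\dots,f_j(x_{j-1},x_j)\big).
\]
We claim that $A^{(j)}$ is a Lefschetz $K[x_j]$-module of width $s_j$. For $j=1$ it is the string $[0,s_1]$. For $j>1$ we have
\[
A^{(j)}=A^{(j-1)}[x_j]\big/\big(f_j(x_{j-1},x_j)\big)=(A^{(j-1)})_{f_j},
\]
with $u=x_{j-1}$ and $v=x_j$. The form $f_j$ is $s_j$-admissible since $s_j\leq s$. So the claim follows by induction from Proposition \ref{prop ext}. For $j=n$ it gives part (i).

We prove part (ii). Let $K$ be infinite. By Lemma \ref{lem lead}, the product of the polynomials $T_{m,r}(z)$ over the finitely many pairs in \eqref{adm} is nonzero in $K[z]$. Choose $z\in K^d$ at which the product does not vanish. Then the form \eqref{fz} is $s$-admissible.

Let $K=\F_Q$ with $Q\geq s$. Let $\alpha$ generate the group $\F_{Q^2}^\times$, and let $\beta=\alpha^Q$. The element $\alpha/\beta$ has order $Q+1>s$. So the form \eqref{expl} is $s$-admissible by Lemma \ref{lem geom}. The nontrivial automorphism of $\F_{Q^2}/\F_Q$ interchanges $\alpha$ and $\beta$, and hence permutes the factors of \eqref{expl}. Therefore the form has coefficients in $K$.
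\qed

\begin{example}
Let $\operatorname{char}K=2$, $n=3$, $d_1=d_2=d_3=2$. Then $s=3$. For $f=v^2+uv+\theta u^2$ we have
\[
T_{1,1}=1,\qquad T_{1,2}=1+\theta,\qquad T_{2,1}=\theta,\qquad T_{2,2}=\theta^2.
\]
So $f$ is $3$-admissible if $\theta\ne0,1$. The algebra of Theorem \ref{thm main} is
\[
A=K[x,y,z]/(x^2,\ y^2+xy,\ z^2+yz+\theta y^2).
\]
Modulo $z$ the three relations span all quadrics in $x,y$, so the map $z:A_1\to A_2$ is bijective. Also $z^3=(1+\theta)\,xyz\ne0$.
\end{example}

\section{Hilbert series, initial ideals, Jacobian rings}
\label{sec 5}

\subsection{Fr\"oberg's conjecture for $n+1$ forms}

For a power series $G(\tau)$ with integer coefficients, let $[G(\tau)]$ be the sum of its terms preceding the first nonpositive coefficient. Fr\"oberg's conjecture \cite{F} says that the quotient of $S$ by general forms of degrees $d_1,\dots,d_k$ has the Hilbert series $\big[\prod_{j=1}^k(1-\tau^{d_j})/(1-\tau)^n\big]$.

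\begin{thm}
\label{thm fro}
Let $d_1,\dots,d_{n+1}$ be positive integers. Over any infinite field, the quotient of $S$ by general forms of these degrees has the Hilbert series
\begin{equation}
\label{fro}
\left[\frac{\prod_{j=1}^{n+1}(1-\tau^{d_j})}{(1-\tau)^n}\right].
\end{equation}
Forms with this Hilbert series also exist over every finite field with at least $\sum_{j=1}^n(d_j-1)$ elements.
\end{thm}

\begin{proof}
Denote $a=d_{n+1}$. By \eqref{hilb}, the coefficient of $\tau^e$ inside the brackets is $h_e-h_{e-a}$. Take the algebra $A$ of Theorem \ref{thm main}, and let $x_n^a$ be the last form. Then
\[
\dim\,(A/x_n^aA)_e=\max(h_e-h_{e-a},0).
\]
If a graded quotient of $S$ vanishes in one degree $e\geq 0$, it vanishes in all higher degrees. Hence the Hilbert series of $A/x_n^aA$ is \eqref{fro}.

Consider the open set of tuples whose first $n$ forms define a complete intersection. On this set the quotient by all $n+1$ forms vanishes in degrees above $s$, and has dimension at least $\max(h_e-h_{e-a},0)$ in degree $e$. Equality for $e=0,\dots,s$ is an open condition, and we have found a tuple satisfying it.
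\end{proof}

\subsection{Reverse lexicographic initial ideals}

Consider the degree reverse lexicographic order with $x_1>\dots>x_n$. Let $I=(F_1,\dots,F_n)$, and let $J=\ini(I)$ be its initial ideal. A monomial is standard if it is not in $J$. Let $B$ be the set of standard monomials in $x_1,\dots,x_{n-1}$.

For general forms in characteristic zero, the following description is due to Moreno-Soc\'{\i}as \cite{MS}. It underlies the complexity estimates in \cite{FM}.

\begin{cor}
\label{cor in}
Let $(F_1,\dots,F_n)\in U$. For instance, let the forms be general over an infinite field of any characteristic. Then the minimal generators of $J$ divisible by $x_n$ are the monomials
\[
\nu\,x_n^{\,s-2\deg\nu+1},\qquad \nu\in B,
\]
and their number is $h_{\lfloor s/2\rfloor}$. The product of $x_n$ and a standard monomial is either standard or a minimal generator of $J$.
\end{cor}

\begin{proof}
In a given degree, the monomials divisible by $x_n^a$ are smaller than all the others. Hence $\ini(I+(x_n^a))=J+(x_n^a)$. So $x_n^a$ has the same rank on $S/J$ as on $S/I$ in every degree, and $S/J$ is a Lefschetz $K[x_n]$-module of width $s$.

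The module $S/J$ is the direct sum of the strings generated by the monomials $\nu\in B$. By Lemma \ref{lem str}, the monomial $\nu x_n^k$ is standard if and only if $k\leq s-2\deg\nu$. Divisors of elements of $B$ lie in $B$. Hence all proper divisors of $\nu x_n^{s-2\deg\nu+1}$ are standard, and this monomial is a minimal generator.

Conversely, a minimal generator divisible by $x_n$ is the product of $x_n$ and a standard monomial, so it has the stated form. Finally, each string contains exactly one monomial of degree $\lfloor s/2\rfloor$.
\end{proof}

\subsection{Jacobian rings}

The Jacobian ring of a form $F\in S$ is $S/(\partial_1F,\dots,\partial_nF)$, where $\partial_j=\partial/\partial x_j$. Partial derivatives are not a general tuple, so Corollary \ref{cor gen} does not apply to them. Proposition \ref{prop ext} still does.

\begin{thm}
\label{thm jac}
Let $d\geq2$, and let $K$ be an infinite field of characteristic $p>d$. For every $n$, the Jacobian ring of a general form of degree $d$ in $n$ variables is a complete intersection with the strong Lefschetz property.
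\end{thm}

\begin{proof}
Let $U_n$ be the set $U$ for $n$ forms of degree $d-1$. By Lemma \ref{lem open}, it is enough to find one form whose gradient lies in $U_n$. For $n=1$ take $x_1^d$.

Assume that the gradient of $G(x_1,\dots,x_{n-1})$ lies in $U_{n-1}$. By Theorem \ref{thm main}(ii) there is an $n(d-2)$-admissible form $f(u,v)$ of degree $d-1$. Since $p>d$, there is a form $g(u,v)$ of degree $d$ with $\partial g/\partial v=f$. For $\varepsilon\in K^\times$ the Jacobian ideal of
\[
F=G+\varepsilon\, g(x_{n-1},x_n)
\]
is generated by the tuple
\[
\partial_1G,\ \dots,\ \partial_{n-2}G,\quad
\partial_{n-1}G+\varepsilon\,\frac{\partial g}{\partial u}(x_{n-1},x_n),\quad f(x_{n-1},x_n).
\]
This tuple is defined for $\varepsilon=0$ as well. For $\varepsilon=0$ the quotient by it is $M_f$, where $M$ is the Jacobian ring of $G$, a Lefschetz $K[x_{n-1}]$-module of width $(n-1)(d-2)$. By Proposition \ref{prop ext} the tuple lies in $U_n$ for $\varepsilon=0$. By Lemma \ref{lem open} it lies in $U_n$ for all but finitely many $\varepsilon$. For any such $\varepsilon\ne0$ the gradient of $F$ lies in $U_n$.
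\end{proof}

\begin{rem}
For $p>d$ the Fermat form can be used only while $n(d-2)<p$, by the example in Section \ref{sec 2}. Some restriction on $p$ in Theorem \ref{thm jac} is necessary, even if $p\nmid d$. For $p=2$ the Jacobian ring of a general binary cubic is $K[x,y]/(x^2,y^2)$, and there the square of every linear form is zero. We do not know whether the theorem holds for all odd primes $p$ not dividing $d$.
\end{rem}

\end{document}
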